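# A short martingale proof of rough homogenization on fluctuating Helfrich surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djurdjevac, Kremp and Perkowski proved that Brownian motion on a rapidly fluctuating Helfrich membrane converges, as a Hölder rough path, to a lift of flat Brownian motion. We give a short proof that covers all their scaling regimes with one criterion. It rests on the fact that the Itô lift is the only sufficiently regular lift of Brownian motion whose second level is a martingale. The proof does not use the homogenization theorem for the path, the Kurtz–Protter theorem, or gradient estimates for the space-time corrector. It also shows that the Stratonovich area correction, which was expected to be nonzero in one regime, vanishes.

## 1. Introduction

### 1.1 The model

Let $\mathcal E$ be the space of real trigonometric polynomials on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with frequencies $0<|k|\le K$, equipped with the $L^2$ inner product. Its elements are the height functions of the membrane. The physical case is $d=2$.

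Let $\Gamma,\Pi$ be Fourier multipliers on $\mathcal E$ whose symbols are positive and depend only on $|k|$, and put $\mu=N(0,\Pi)$. The Helfrich model has $\Pi_k=(\kappa|2\pi k|^4+\sigma|2\pi k|^2)^{-1}$ and $\Gamma_k=(|2\pi k|\Pi_k)^{-1}$.

For $(y,\eta)\in\mathbb T^d\times\mathcal E$, with derivatives of $\eta$ evaluated at $y$, set
$$
w=\sqrt{1+|\nabla\eta|^2},\qquad \Sigma=(I+\nabla\eta\otimes\nabla\eta)^{-1},\qquad F=w^{-1}\operatorname{div}_y(w\Sigma)=-w^{-2}(\Sigma:\nabla^2\eta)\nabla\eta .
$$
Thus $w^{-2}I\le\Sigma\le I$ and $|F|\le C|\eta|$. The Laplace–Beltrami and Ornstein–Uhlenbeck operators are
$$
L_0=w^{-1}\operatorname{div}_y(w\Sigma\nabla_y)=F\cdot\nabla_y+\Sigma:\nabla_y^2,\qquad L_1=-\Gamma\eta\cdot\nabla_\eta+\Gamma\Pi:\nabla_\eta^2 .
$$
With $Z^\varepsilon=(\varepsilon^{-\alpha}X^\varepsilon \bmod \mathbb Z^d,\ \eta^\varepsilon)$, the particle and the membrane solve
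$$
\begin{aligned}
dX^\varepsilon&=\varepsilon^{-\alpha}F(Z^\varepsilon)\,dt+\sqrt{2\Sigma(Z^\varepsilon)}\,dB,\\
d\eta^\varepsilon&=-\varepsilon^{-\beta}\Gamma\eta^\varepsilon\,dt+\varepsilon^{-\beta/2}\sqrt{2\Gamma\Pi}\,dW .
\end{aligned}
$$
The standard Brownian motions $B,W$ and the initial datum are independent. We assume that $\eta_0^\varepsilon\sim\mu$, so that $\eta^\varepsilon$ is stationary, and that $X^\varepsilon_0$ converges in law to some $X_0$. The process $Z^\varepsilon$ has generator $\varepsilon^{-2\alpha}L_0+\varepsilon^{-\beta}L_1$.

Fix $T\ge1$ and $\gamma\in(\frac13,\frac12)$, and write $X_{s,t}=X_t-X_s$. The rough path space $\mathcal C^\gamma$ consists of the pairs $(X,\mathbb X)$ on $[0,T]$ that satisfy Chen's relation $\mathbb X_{r,t}=\mathbb X_{r,s}+\mathbb X_{s,t}+X_{r,s}\otimes X_{s,t}$ and
$$
|X_0|+\sup_{s<t}\frac{|X_{s,t}|}{(t-s)^\gamma}+\sup_{s<t}\frac{|\mathbb X_{s,t}|}{(t-s)^{2\gamma}}<\infty .
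$$
The same expression, applied to differences, is the metric. The Itô and Stratonovich lifts of a semimartingale $X$ are $\mathbb X_{s,t}=\int_s^tX_{s,r}\otimes dX_r$ and $\mathbb X^\circ_{s,t}=\mathbb X_{s,t}+\frac12\langle X\rangle_{s,t}$.

### 1.2 The theorem

Each regime comes with a probability measure $\rho$ on $\mathbb T^d\times\mathcal E$ and an $\mathbb R^d$-valued corrector $\chi$.

* **Regime I, $(\alpha,\beta)=(1,2)$.** Let $P_t$ be the semigroup of $L_0+L_1$ and $\rho$ its invariant law, and let $Z_0^\varepsilon\sim\rho$. The corrector is $\chi=\int_0^\infty P_tF\,dt$, the centred solution of $(L_0+L_1)\chi=-F$.
* **Regime II, $(\alpha,\beta)=(1,1)$.** Here $\rho=\nu_\eta(dy)\mu(d\eta)$, where $\nu_\eta$ is the probability measure proportional to $w\,dy$. The corrector $\chi(\cdot,\eta)$ is the $\nu_\eta$-centred solution of $L_0\chi=-F$.
* **Regime III, $(\alpha,\beta)=(0,1)$.** Here $\rho=dy\otimes\mu$ and $\chi=0$.

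Writing $\rho(g)=\int g\,d\rho$, put $S=\rho(\Sigma)$ and
$$
D_{ij}=\rho\big((e_i+\nabla_y\chi^i)\cdot\Sigma(e_j+\nabla_y\chi^j)\big)+\mathbf 1_{\{\beta=2\}}\,\rho\big(\nabla_\eta\chi^i\cdot\Gamma\Pi\nabla_\eta\chi^j\big).\tag{1}
$$

**Theorem 1.** *In each regime these objects are well defined, and $S$ and $D$ are multiples of the identity. Let $X$ be a Brownian motion with covariance $2Dt$, started at $X_0$. Then, in law in $\mathcal C^\gamma$ as $\varepsilon\to0$,*
$$
(X^\varepsilon,\mathbb X^\varepsilon)\Rightarrow\big(X,\ \mathbb X_{s,t}+(t-s)(D-S)\big),\qquad (X^\varepsilon,\mathbb X^{\varepsilon,\circ})\Rightarrow(X,\mathbb X^\circ).
$$

### 1.3 Previous work and what is new

Convergence of the path $X^\varepsilon$ is due to Duncan, Elliott, Pavliotis and Stuart [DEPS, Du]. Convergence of the lifts is due to Djurdjevac, Kremp and Perkowski [DKP]. Regimes I and II are their main results (Theorems 4.8 and 5.9, Corollaries 4.9 and 5.10), and regime III is their Theorem 3.1. Section 3.5 checks that their limits equal ours.

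I know of no other proof of their theorem. The rough invariance principles in [DOP] and [BBOS] hold in the weaker $p$-variation topology, and concern respectively a single stationary Markov process and random conductance models. The formulas in [EFO] identify a limit once convergence is known.

The proof in [DKP] starts from the convergence of $X^\varepsilon$. It imports from [Du] the centring of $F$, growth bounds for correctors and a two-scale ergodic theorem. In regime I it also uses a pointwise bound on $\nabla\chi$, which is delicate because ellipticity degenerates as $|\eta|\to\infty$. It then expands and recombines the iterated integral, separately in regimes I and II, and passes to the limit with the Kurtz–Protter theorem [KP].

Our proof takes none of these results as input. There are three simplifications.

1. **The limit is characterized rather than computed.** One integration by parts shows that both levels are almost martingales, once a linear drift is removed from the second. This forces the limit to be a Brownian motion with its Itô lift plus that drift. Convergence of the path is a consequence.
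2. **Regime I needs no gradient estimate.** Over a time $\varepsilon^2$, the bracket of the corrected martingale is controlled by its increment, and the increment involves only $\chi$.
3. **Symmetry evaluates the correction.** In particular the Stratonovich correction vanishes in regime I, contrary to the expectation in [DKP, Remark 4.6].

As a by-product, Section 4 treats $\alpha=1$ and all $\beta>2$. This includes the range $2<\beta\le3$, listed as open in [DKP, Section 2].

Several ingredients are borrowed. Correctors are classical [BLP], and were applied to iterated integrals in [LL, KM, DOP]. The split at $t-s=\varepsilon^2$ appears in [DKP]. Symmetry is used in [Du] to show that the effective drift vanishes. Our identification of the second level is the same argument as uniqueness in the stochastic sewing lemma [Lê].

### 1.4 Tools

We use standard Itô calculus, including the Burkholder–Davis–Gundy (BDG) inequalities, together with the ergodic theorem and qualitative existence and smoothness for linear elliptic equations. We also use two textbook results, on which [DKP] relies as well.

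**Kolmogorov's criterion.** Let a family of continuous random pairs $(X,\mathbb X)$ satisfy Chen's relation and have tight starting points. If $\|X_{s,t}\|_{L^p}\le C_p(t-s)^{1/2}$ and $\|\mathbb X_{s,t}\|_{L^p}\le C_p(t-s)$ for all $p<\infty$, then the family is tight in $\mathcal C^\gamma$. This is [FH, Theorem 3.1] combined with the compact embedding $\mathcal C^{\gamma'}\subset\mathcal C^\gamma$ for $\gamma'>\gamma$.

**Harris's theorem.** Let $G$ generate a diffusion on $\mathbb T^d\times\mathcal E$ with smooth coefficients and everywhere positive definite diffusion matrix. Suppose that $GV\le C-\lambda V$ for some $\lambda>0$ and some smooth $V\ge1$ with compact sublevel sets. Then there is a unique invariant law $\rho$, and there are $C',\lambda'>0$ such that $|P_tg-\rho(g)|\le C'e^{-\lambda't}V$ whenever $|g|\le V$. See [MT, Theorem 6.1], whose hypothesis that compact sets are petite follows from ellipticity.

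## 2. A convergence criterion

We write $\xi=O(r)$ if $\|\xi\|_{L^p}\le C_pr$ for every $p<\infty$, with $C_p$ independent of $\varepsilon\in(0,1]$ and of all times in $[0,T]$. By Hölder's inequality, $O(r)O(r')=O(rr')$. A quantity that is $O(1)$ and converges in probability to a constant converges in every $L^p$. In this section we omit the superscript $\varepsilon$.

**Proposition 2.** *For each $\varepsilon$, let $X$ and $c$ be continuous adapted $\mathbb R^d$-valued processes with*
$$
dX=\varepsilon^{-1}f\,dt+dN,\qquad d\langle N\rangle=2a\,dt,\qquad d(X+\varepsilon c)=b\,dt+dM,\tag{2}
$$
*where $a,b,f$ are progressively measurable and $M,N$ are continuous martingales started at $0$. Suppose that $X_0$ converges in law, and that:*

* **(H1)** *$a_t,b_t,c_t,f_t=O(1)$.*
* **(H2)** *There are constant matrices $S,A$ such that for each $t$, in probability,*
$$
\int_0^tb\,dr\to0,\qquad\int_0^ta\,dr\to tS,\qquad Q_t:=\int_0^tf\otimes c\,dr+\langle N,M-N\rangle_t\to tA .
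$$

*Put $D=S+\frac12(A+A^\top)$. Then $\mathbb E\langle M\rangle_t\to2tD$. Moreover, the Itô and Stratonovich lifts of $X$ converge in law in $\mathcal C^\gamma$ to the corresponding lifts of a Brownian motion with covariance $2Dt$, with second levels shifted by $(t-s)A$ and $\frac12(t-s)(A-A^\top)$ respectively.*

**Proof.** Apply Itô's product rule to $r\mapsto X_{s,r}\otimes\varepsilon c_r$, and use $\varepsilon\,dc=b\,dr+dM-dX$. This gives
$$
\mathbb X_{s,t}=\int_s^tX_{s,r}\otimes dM_r+Q_{s,t}+R_{s,t},\tag{3}
$$
where
$$
R_{s,t}=\int_s^tX_{s,r}\otimes b_r\,dr+\varepsilon\int_s^tdN_r\otimes c_r-\varepsilon X_{s,t}\otimes c_t .
$$

*Step 1: tightness.* Let $h=t-s$. By Kolmogorov's criterion it suffices to show that
$$
X_{s,t}=O(\sqrt h),\qquad\mathbb X_{s,t}=O(h).\tag{4}
$$

Suppose first that $h\le\varepsilon^2$, so that $h/\varepsilon\le\sqrt h$. The first equation in (2), with the Minkowski and BDG inequalities, gives
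$$
\sup_{s\le r\le t}|X_{s,r}|=O(h/\varepsilon+\sqrt h)=O(\sqrt h),\qquad \mathbb X_{s,t}=O(h^{3/2}/\varepsilon+h)=O(h).\tag{5}
$$
The last equation in (2) then gives $M_{s,t}=O(\varepsilon)$. Since $M$ is a true martingale, the BDG and Doob inequalities give $\|\langle M\rangle_{s,t}\|_{L^p}\le C_p\|M_{s,t}\|_{L^{2p}}^2$. Hence
$$
\langle M\rangle_{s,t}=O(\varepsilon^2)\qquad\text{for }h\le\varepsilon^2.\tag{6}
$$

Now suppose that $h\ge\varepsilon^2$. Cut $[s,t]$ into at most $2h/\varepsilon^2$ blocks of length at most $\varepsilon^2$. Summing (6) gives $\langle M\rangle_{s,t}=O(h)$. Therefore
$$
X_{s,t}=M_{s,t}+\int_s^tb\,dr-\varepsilon c_{s,t}=O(\sqrt h).
$$
Together with (5), this shows that the supremum of $|X_{s,r}|$ over any one block is $O(\sqrt h)$. Using (6) on each block again,
$$
\int_s^t|X_{s,r}|^2\,d\operatorname{tr}\langle M\rangle_r=O\Big(\frac h{\varepsilon^2}\cdot h\cdot\varepsilon^2\Big)=O(h^2).
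$$
So the first term on the right of (3) is a true martingale and is $O(h)$. Also $Q_{s,t}=O(h)$ by the Kunita–Watanabe inequality, and $R_{s,t}=O(h^{3/2}+\varepsilon\sqrt h)=O(h)$. This proves (4).

*Step 2: both levels are almost martingales.* With $t_k=kt/m$, the bound (4) gives
$$
R_{0,t}=\sum_{k<m}X_{0,t_k}\otimes\int_{t_k}^{t_{k+1}}b\,dr+O(m^{-1/2})+O(\varepsilon).
$$
For fixed $m$ the sum tends to $0$ by (H2). Letting $\varepsilon\to0$ and then $m\to\infty$, we get $R_{0,t}\to0$ in $L^2$. By (2), (3) and (H2),
$$
X_{0,t}-M_t\to0,\qquad \mathbb X_{0,t}-tA-\int_0^tX_{0,r}\otimes dM_r\to0\qquad\text{in }L^2.\tag{7}
$$

Let $(Y,\mathbb Y)$ be a subsequential limit in law of $(X,\mathbb X)$. It satisfies (4), by Fatou's lemma. If $s<t$ and $\Phi$ is a bounded continuous function of the rough path on $[0,s]$, then (7) gives
$$
\mathbb E[\Phi\,X_{s,t}]\to0,\qquad \mathbb E\big[\Phi\,(\mathbb X_{0,t}-\mathbb X_{0,s}-(t-s)A)\big]\to0 .
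$$
The integrands are uniformly integrable by (4). Hence $Y_{0,t}$ and $\mathbb Y_{0,t}-tA$ are martingales in the filtration of $(Y,\mathbb Y)$.

*Step 3: this determines the limit.* Itô's identity $X_{0,t}\otimes X_{0,t}=\mathbb X_{0,t}+\mathbb X_{0,t}^\top+\langle N\rangle_t$ becomes, in the limit,
$$
Y_{0,t}\otimes Y_{0,t}=\mathbb Y_{0,t}+\mathbb Y_{0,t}^\top+2tS .
$$
Thus $Y_{0,t}\otimes Y_{0,t}-2tD$ is a martingale. By Lévy's characterization, $Y$ is a Brownian motion with covariance $2Dt$ in this filtration.

Now consider the martingale
$$
J_t=\mathbb Y_{0,t}-tA-\int_0^tY_{0,r}\otimes dY_r .
$$
Both $\mathbb Y$ and the Itô lift of $Y$ satisfy Chen's relation and (4), so
$$
J_{s,t}=\mathbb Y_{s,t}-(t-s)A-\int_s^tY_{s,r}\otimes dY_r=O(t-s).
$$
Martingale increments are orthogonal, so $\mathbb E|J_t|^2=\sum_{k<m}\mathbb E|J_{t_k,t_{k+1}}|^2\le C/m$ for every $m$. Hence $J=0$. All subsequential limits therefore have the stated law, and the Itô lifts converge. By (7) and uniform integrability, $\mathbb E\langle M\rangle_t=\mathbb E[M_t\otimes M_t]\to2tD$.

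Finally, $\mathbb X^\circ_{s,t}-\mathbb X_{s,t}=\int_s^ta\,dr$ is $O(t-s)$ and tends to $(t-s)S$ in probability. So the Stratonovich lifts are tight and converge to $(Y,\mathbb Y_{s,t}+(t-s)S)$. This is the Stratonovich lift of $Y$ shifted by $(t-s)(A+S-D)=\frac12(t-s)(A-A^\top)$. $\square$

## 3. Proof of Theorem 1

### 3.1 Itô's formula and symmetry

In all regimes we take $a=\Sigma(Z^\varepsilon)$ and $dN=\sqrt{2a}\,dB$. When $\alpha=1$, we take $f=F(Z^\varepsilon)$ and $c=\chi(Z^\varepsilon)$. For any smooth $\chi$, Itô's formula gives (2) with
$$
\begin{aligned}
b&=\varepsilon^{-1}\big(F+L_0\chi+\varepsilon^{2-\beta}L_1\chi\big),\\
dM^j&=(e_j+\nabla_y\chi^j)\cdot\sqrt{2\Sigma}\,dB+\varepsilon^{1-\beta/2}\,\nabla_\eta\chi^j\cdot\sqrt{2\Gamma\Pi}\,dW,\\
dQ&=q\,dt,\qquad q_{ij}:=F^i\chi^j+2e_i\cdot\Sigma\nabla_y\chi^j,
\end{aligned}\tag{8}
$$
where all functions are evaluated at $Z^\varepsilon$.

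In each regime we shall verify the hypotheses of Proposition 2 with $S=\rho(\Sigma)$ and $A=\rho(q)$. We shall also check that $\mathbb E\langle M\rangle_t\to2tD$ with $D$ given by (1), so that the two definitions of $D$ agree. Theorem 1 then follows if $S$ and $A$ are multiples of the identity, since in that case $A=A^\top=D-S$.

This last fact comes from symmetry. For a signed permutation matrix $U$, let
$$
\theta_U(y,\eta)=(Uy,\ \eta\circ U^{-1}).
$$
The map $\eta\mapsto\eta\circ U^{-1}$ is orthogonal on $\mathcal E$ and commutes with $\Gamma$ and $\Pi$. Moreover,
$$
w\circ\theta_U=w,\qquad F\circ\theta_U=UF,\qquad\Sigma\circ\theta_U=U\Sigma U^\top .
$$
Hence $L_0$ and $L_1$ commute with composition by $\theta_U$. The measure $\rho$ is $\theta_U$-invariant, by uniqueness in regime I and by its formula in the other two. Taking $U=-I$ gives $\rho(F)=0$.

The correctors constructed below inherit $\chi\circ\theta_U=U\chi$ from their definitions, and so $q\circ\theta_U=UqU^\top$. Thus $S$ and $A$ commute with every $U$. Sign changes force their off-diagonal entries to vanish, and permutations force their diagonal entries to agree.

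### 3.2 Regime I

The operator $G=L_0+L_1$ is elliptic, and $V=1+|\eta|^2$ satisfies
$$
GV=2\operatorname{tr}(\Gamma\Pi)-2\eta\cdot\Gamma\eta\le C-\lambda V .
$$
Harris's theorem gives a unique, hence ergodic, invariant law $\rho$. Its $\eta$-marginal is invariant for $L_1$, so it equals $\mu$.

Since $\rho(F)=0$ and $|F|\le CV$, the integral $\chi=\int_0^\infty P_tF\,dt$ converges locally uniformly. It is continuous and centred, and it satisfies
$$
|\chi|\le CV,\qquad P_t\chi-\chi=-\int_0^tP_sF\,ds .
$$
By the Markov property, $\chi(Z_t^\varepsilon)+\varepsilon^{-2}\int_0^tF(Z_r^\varepsilon)\,dr$ is a true martingale, both in the stationary state and from every starting point. By optional stopping, $\chi$ agrees on each small ball with the classical solution of $Gu=-F$ that has the same boundary values [GT, Theorems 6.13 and 6.17]. So $\chi$ is smooth and $G\chi=-F$.

Thus (8) applies with $b=0$. The process $M$ is a true martingale, because $M-N$ is $\varepsilon$ times the increment of the martingale just found. Condition (H1) holds because $\eta_t^\varepsilon\sim\mu$.

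Since $M_t=X^\varepsilon_{0,t}+\varepsilon c_{0,t}$ is square integrable, $\mathbb E\operatorname{tr}\langle M\rangle_t<\infty$. By (8) and stationarity, the integrals in (1) converge and $\mathbb E\langle M\rangle_t=2tD$. As $\Sigma\le I$, it follows that $\Sigma\nabla_y\chi^j\in L^2(\rho)$, so $q\in L^1(\rho)$.

Finally, $Z^\varepsilon$ is the stationary $G$-diffusion run at speed $\varepsilon^{-2}$. The ergodic theorem, applied to $\Sigma$ and $q$, gives (H2). This proves regime I.

### 3.3 Regime II

Let $\mathcal P$ be the algebra of smooth functions on $\mathbb T^d\times\mathcal E$ each of whose derivatives, of order zero or higher, is bounded by a polynomial in $|\eta|$. We use the same notation for vectors and matrices of such functions. The functions $w^{\pm1}$, $(\int w\,dy)^{-1}$, $\Sigma$ and $F$ belong to $\mathcal P$. If $g\in\mathcal P$, then $g(Z_t^\varepsilon)=O(1)$, and $\bar g(\eta):=\int g(y,\eta)\,\nu_\eta(dy)$ belongs to $\mathcal P$.

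**Lemma 3.** *For $g\in\mathcal P$, the problem $L_0u=g-\bar g$, $\bar u=0$ has a unique solution, and $u\in\mathcal P$.*

**Proof.** The equation reads $\operatorname{div}_y(w\Sigma\nabla_yu)=w(g-\bar g)$, and its right side has Lebesgue mean zero. For every $k\ge0$, the operator on the left is an isomorphism between the mean-zero subspaces of $H^{k+2}(\mathbb T^d)$ and $H^k(\mathbb T^d)$, and it depends smoothly on $\eta$. So there is a unique solution with $\int u\,dy=0$, and it is jointly smooth.

Apply a derivative $\partial^\ell$ in $(y,\eta)$ to the equation, multiply by $\partial^\ell u$, and integrate in $y$. Since $w\Sigma\ge w^{-1}I$ and $\partial^\ell u$ has mean zero, the Leibniz rule and Poincaré's inequality give
$$
\|\nabla_y\partial^\ell u\|_{L^2(dy)}\le p_\ell(|\eta|)\Big(1+\sum_{|\ell'|<|\ell|}\|\nabla_y\partial^{\ell'}u\|_{L^2(dy)}\Big)
$$
for some polynomial $p_\ell$. By induction all these norms grow at most polynomially. Sobolev embedding gives $u\in\mathcal P$. Now subtract $\bar u$. $\square$

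Since $wF$ is a divergence, $\bar F=0$. The lemma gives $\chi\in\mathcal P$. Hence $M$ in (8) is a true martingale, $b=L_1\chi(Z^\varepsilon)$, and (H1) holds.

For $g$ and $u$ as in the lemma, Itô's formula for $\varepsilon^2u(Z^\varepsilon)$ gives $\int_0^t(g-\bar g)(Z_r^\varepsilon)\,dr=O(\varepsilon)$. The ergodic theorem for the Ornstein–Uhlenbeck process, applied to $\bar g$, then yields
$$
\int_0^tg(Z_r^\varepsilon)\,dr\to t\mu(\bar g)=t\rho(g)\qquad\text{in }L^1 .
$$
Taking $g=L_1\chi$, $\Sigma$ and $q$ gives (H2), because $\rho(L_1\chi)=0$ by the symmetry $\theta_{-I}$. The same limit gives $\mathbb E\langle M\rangle_t\to2tD$, since the $W$-integral in (8) contributes $O(\varepsilon)$ to the bracket. This proves regime II.

### 3.4 Regime III

**Lemma 4.** *Let $g\in\mathcal P$ satisfy $\int g(y,\eta)\,\mu(d\eta)=0$ for all $y$. Then $\mathcal Kg:=\int_0^\infty e^{sL_1}g\,ds$ belongs to $\mathcal P$, and $L_1\mathcal Kg=-g$.*

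**Proof.** We have $e^{sL_1}g(y,\eta)=\mathbb E\,g(y,e^{-s\Gamma}\eta+\xi_s)$, where $\xi$ is the Ornstein–Uhlenbeck process started at $0$. This expectation vanishes if $\eta$ is replaced by an independent sample from $\mu$. By the mean value theorem, it is therefore bounded by $e^{-s\min_k\Gamma_k}$ times a polynomial in $|\eta|$. The same argument applies to $y$-derivatives, and any derivative involving $\eta$ carries a factor $e^{-s\Gamma}$. Integrating in $s$ proves both claims. $\square$

Take $c=0$, $f=\varepsilon F(Z^\varepsilon)$, $b=F(Z^\varepsilon)$ and $M=N$. Then (H1) holds and $Q=0$.

Let $g$ be $F$ or $\Sigma$. It is invariant under the translations
$$
\tau_x(y,\eta)=(y+x,\ \eta(\cdot-x)),
$$
and $\mu$ is invariant under $\eta\mapsto\eta(\cdot-x)$. So $\int g(y,\eta)\,\mu(d\eta)=\rho(g)$ for every $y$. With $u=\mathcal K(g-\rho(g))$, Itô's formula for $\varepsilon u(Z^\varepsilon)$ gives
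$$
\int_0^tg(Z^\varepsilon_r)\,dr=t\rho(g)+O(\sqrt\varepsilon).
$$
Since $\rho(F)=0$, this gives (H2), and $\mathbb E\langle M\rangle_t\to2tS=2tD$. Theorem 1 is proved. $\square$

### 3.5 Agreement with the formulas of [DKP]

In regimes I and II, the Itô correction in [DKP] is the matrix with entries
$$
-\rho(\chi^iF^j)+2D_{ij}-2\rho\big((e_i+\nabla_y\chi^i)\cdot\Sigma e_j\big).
$$
By the definition of $q$, this matrix is $2D-2S-A^\top=D-S$. Their Stratonovich correction in regime I is $\frac12(A-A^\top)=0$. Their drift in regime II is $\rho(L_1\chi)=0$. Their averaged drift and diffusion coefficients in regime III are $0$ and $S$, by Section 3.4.

## 4. A by-product: faster membranes

**Theorem 5.** *For $\alpha=1$ and any $\beta>2$, both convergences in Theorem 1 hold with $D=S=\int\Sigma(0,\eta)\,\mu(d\eta)$.*

**Proof.** Let $\mathcal O$ be the set of $\mathbb R^d$-valued $g\in\mathcal P$ that are invariant under all $\tau_x$ and odd under $\theta_{-I}$. For such $g$, the function $y\mapsto\int g(y,\eta)\,\mu(d\eta)$ is constant and odd, hence zero. So $\mathcal K$ is defined on $\mathcal O$. Both $\mathcal K$ and $L_0$ preserve $\mathcal O$, because they commute with these symmetries. Also $F\in\mathcal O$.

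Put $\delta=\varepsilon^{\beta-2}$, choose $n$ with $n(\beta-2)>1$, and define
$$
\psi_1=\mathcal KF,\qquad\psi_{k+1}=\mathcal KL_0\psi_k,\qquad\chi=\sum_{k=1}^n\delta^k\psi_k .
$$
With this $\chi$, the drift in (8) telescopes to $b=\varepsilon^{-1}\delta^nL_0\psi_n=O(\varepsilon^{n(\beta-2)-1})$. Moreover, $M$ is a true martingale, (H1) holds, and $Q_t=O(\delta)$.

With $u=\mathcal K(\Sigma-S)$, Itô's formula for $\varepsilon^\beta u(Z^\varepsilon)$ gives $\int_0^t\Sigma(Z_r^\varepsilon)\,dr=tS+O(\delta+\varepsilon)$. Proposition 2 now applies with $A=0$. $\square$
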